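\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Stable chimera states without stable two-cluster states in globally coupled systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have suggested that globally coupled identical oscillators must form two clusters before they can form a chimera state. We test this analytically in the Stuart-Landau ensemble for which it was proposed. For strong nonisochronicity we prove that $N-M$ synchronized and $M$ mutually desynchronized oscillators form an exponentially stable state, for any $4\le M<N/3$ and suitable parameters. The stability threshold for $M/N$ is found in closed form. On an open set of parameters this chimera is stable although synchrony and all stationary or periodic two-cluster states, of any size ratio, are unstable. Stable two-cluster states are therefore not a prerequisite. We also show that coherence and incoherence coexist for all time at fixed parameters in arbitrarily large ensembles.
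\end{abstract}

\maketitle

An ensemble of identical, symmetrically coupled oscillators can divide into a synchronized and a desynchronized part. Kuramoto \& Battogtokh drew attention to this in 2002 \cite{KB}, and Abrams \& Strogatz called it a chimera state \cite{AS}. Under uniform global coupling such a coexistence had been seen earlier \cite{Kaneko,NK}, and it was recognized as a chimera in Refs.~\cite{SSKG,SS,YPR}; see the review \cite{Haugland}. Schmidt \& Krischer \cite{SK} simulated Stuart-Landau oscillators with nonlinear global coupling and found two types of chimeras, each next to a two-cluster state \cite{SKcl}. They concluded that clustering into two groups has to come first.

Later work has supported this picture. Haugland, Tosolini \& Krischer \cite{HTK} followed the same model from two clusters to a chimera through a cascade of cluster splittings, and Lyapunov spectra of its chimeras were computed in Ref.~\cite{HKK}. Cluster bifurcations have been analyzed for linear coupling \cite{KHK,TWK} and for rotators \cite{MBSO}. The stability of the Stuart-Landau chimeras in these studies rests on numerical computation, as it does in Laing's continuum analysis of two prescribed populations \cite{Laing}. Proofs are available for structured networks of phase oscillators \cite{AB,BA}. We know of no proof of a stable chimera in the model of Ref.~\cite{SK}, and of no proof or disproof that it needs stable two-cluster states.

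In this Letter we construct stable chimeras in that model and determine how large their incoherent group can be (Theorem~\ref{t1}). We then show that they occur where no two-cluster state is stable (Theorem~\ref{t2}). Finally, we obtain incoherence with bounds that are uniform in the ensemble size (Theorem~\ref{t3}).

The model is
\begin{equation}
\frac{\mathrm dW_k}{\mathrm dt}=W_k-(1+ic_2)|W_k|^2W_k-(1+i\nu)\langle W\rangle+(1+ic_2)\langle|W|^2W\rangle ,\qquad k=1,\dots,N,
\end{equation}
with $\langle\cdot\rangle$ the ensemble mean. It implies $\langle W\rangle=\eta e^{-i\nu t}$. As in Ref.~\cite{SK}, $\eta$ is a parameter, and stability refers to perturbations that preserve it. Complex conjugation reverses the signs of $c_2$ and $\nu$, so we take $c_2>0$ and put
\[
\kappa=1/c_2,\qquad r=\nu/c_2>1,\qquad \delta=r-1,\qquad W_k(t)=e^{-i\nu t}Z_k(c_2t).
\]
Then $\langle Z\rangle=\eta$ and
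\begin{equation}\label{sys}
\dot Z_k=f(Z_k)-\langle f(Z)\rangle,\qquad f(Z)=\kappa(1-|Z|^2)Z+i(r-|Z|^2)Z .
\end{equation}
On pairs $(\xi,\bar\xi)$ the derivative of $f$ is the matrix $J(Z)$ with first row $\big(\kappa+ir-2(\kappa+i)\rho,\,-(\kappa+i)Z^2\big)$, where $\rho=|Z|^2$. Hence
\begin{equation}\label{trdet}
\operatorname{tr}J=\kappa(2-4\rho),\qquad \det J=\Psi'(\rho),\qquad \Psi(\rho)=|f|^2=\rho\,[\kappa^2(1-\rho)^2+(r-\rho)^2].
\end{equation}
Perturbations that split a cluster located at $Z(t)$ obey $\dot\xi=J(Z)\xi$. We write $z\cdot w=\re\bar zw$ and $z\wedge w=\im\bar zw$. For a $2\pi$-periodic function $z(\theta)$, $z_n$ is the $n$th Fourier coefficient and $H^1$ is the usual Sobolev space.

We look for chimeras of the form
\begin{equation}\label{ansatz}
Z_j=z(\Omega t+2\pi j/M)\quad(j\le M),\qquad Z_k=\zeta(\Omega t)\quad(k>M),
\end{equation}
where $z$ has period $2\pi$ and $\zeta$ has period $2\pi/M$. Let $p=M/N$ and $q=M/(N-M)$.

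\begin{theorem}\label{t1}
Fix $r>1$, $4\le M<N$ and $h>0$, and suppose that
\begin{equation}\label{thr}
q<q_*=\frac{\delta^2}{2r^2},\qquad\text{that is,}\qquad \frac MN<\frac{(\nu-c_2)^2}{(\nu-c_2)^2+2\nu^2}.
\end{equation}
For all sufficiently large $c_2$ and $\eta=(1-p)\sqrt r+h/c_2$, Eq.~\eqref{sys} has an exponentially orbitally stable solution of the form \eqref{ansatz}, with
\begin{equation}\label{lim}
z\to e^{i\theta},\qquad \zeta\to\sqrt r,\qquad \Omega\to\delta\qquad(c_2\to\infty).
\end{equation}
If instead $q>q_*$, any family of solutions \eqref{ansatz} with the limit \eqref{lim} is unstable for large $c_2$.
\end{theorem}

The coherent group has mean frequency $-\nu$ in the original variables. The other $M$ oscillators have mean frequency close to $-c_2$, and no two of them ever coincide. The state is thus a chimera in the sense of Ref.~\cite{HTK} and a weak chimera in the sense of Ref.~\cite{AB}. Exponential stability makes it persist on an open set of parameters. Every fraction $M/N<1/3$ satisfies Eq.~\eqref{thr} once $r$ is large; for example, $N=20$ and $M=4$ work with $\nu=4c_2$.

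We begin with the linear algebra of the limit \eqref{lim}, which is related to the stability analysis of incoherent states in Refs.~\cite{HR,NK}. Let $\Pi_m$ keep the harmonics $n\equiv m \pmod M$. On periodic functions $\phi=(\phi^+,\phi^-)$ define
\begin{equation}\label{T}
\cA_z=-i\Sigma\,[\mu+\Omega\partial_\theta-J(z)],\qquad \cT=\cA_z+q\cA_\zeta\Pi_m,\qquad\Sigma=\operatorname{diag}(1,-1).
\end{equation}
Take the limit \eqref{lim} with $\kappa=0$, and put $\mu=i\omega$. Then $\cA_z$ acts on the pair $(\phi^+_{l+1},\phi^-_{l-1})$, which we call block $l$, as $L_1(\omega+l\delta)$. Likewise $\cA_\zeta$ acts on $(\phi_n^+,\phi_n^-)$ as $L_r(\omega+n\delta)$, where
\[
L_\rho(w)=\begin{pmatrix}\rho+w&\rho\\ \rho&\rho-w\end{pmatrix},\qquad \det L_\rho=-w^2 .
\]
In $\cT$, each $n\equiv m$ ties the blocks $n\pm1$ into a tridiagonal $4\times4$ matrix acting on $(\phi^-_{n-2},\phi^+_n,\phi^-_n,\phi^+_{n+2})$. All other blocks stay uncoupled. With $w=\omega+n\delta$, the part of $\cA_z^{-1}$ that maps harmonic $n$ to itself is
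\[
X(w)=\operatorname{diag}\Big(\frac{w-r}{(w-\delta)^2},\,-\frac{w+r}{(w+\delta)^2}\Big).
\]
The $4\times4$ determinant is therefore $(w^2-\delta^2)^2\det[1+qX(w)L_r(w)]=P(w^2)$, with
\begin{equation}\label{P}
P(x)=(x-\delta^2)^2+q(x-r^2)\,[(2+q)x+2\delta^2].
\end{equation}
We have $P(0)=\delta^4(1-q/q_*)$ and $P(\delta^2)<0<P(r^2)$. If $q<q_*$, then $q<1/2$ and $P(x)>x(x-3\delta^2-q\delta^2/2)$ for $x\ge0$. In that case the roots of $P$ satisfy
\begin{equation}\label{roots}
0<x_-<\delta^2<x_+<\min(4\delta^2,r^2).
\end{equation}
For large $|l|$ and $|n|$ the inverses of all these matrices are $O(1/|l|)$ and $O(1/|n|)$. Blockwise invertibility thus gives an isomorphism from $H^1$ to $L^2$.

Next we need one oscillator driven by a constant force $F$.

\begin{lemma}
Near $(\kappa,F)=(0,0)$, the equation $\Omega\gamma'=f(\gamma)+F$ has a solution $(\gamma,\Omega)\in H^1\times\mathbb R$ that is real analytic in $(\kappa,F)$, has $\gamma_1$ real, and equals $(e^{i\theta},\delta)$ at $F=0$. The coefficient of $F^j\bar F^k$ in $\gamma$ is a multiple of $e^{i(1+k-j)\theta}$, and $\Omega=\delta+O(|F|^2)$. Up to relative errors $O(|\kappa|+|F|)$,
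\begin{equation}\label{harm}
\gamma_0=\frac{irF}{\delta^2},\qquad \gamma_n=n\varepsilon^{n-1}\quad(n\ge1\text{ fixed}),\qquad \varepsilon=\frac{i\bar F}{2\delta^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I(z)=\oint(1-|z|^2)\,z\wedge z'\,\mathrm d\theta$. For any periodic $z$ we have $\oint f(z)\cdot iz'\,\mathrm d\theta=-\kappa I(z)$. With an auxiliary real unknown $b$, consider
\[
\Omega\gamma'-f(\gamma)-F=b\,i\gamma',\qquad I(\gamma)=0,\qquad \im\gamma_1=0 .
\]
Linearize at $\kappa=F=b=0$, $\gamma=e^{i\theta}$, $\Omega=\delta$. The blocks $l\ne0$ are invertible. In block $0$, the last two equations fix $\gamma_1$, and the first then fixes $\Omega$ and $b$. So the analytic implicit function theorem applies. Pairing the first equation with $i\gamma'$ gives $b\oint|\gamma'|^2=\kappa I(\gamma)=0$, whence $b=0$.

By uniqueness, replacing $F$ by $e^{i\varphi}F$ replaces $\gamma$ by $e^{i\varphi}\gamma(\theta-\varphi)$ and preserves $\Omega$. This proves the statements on the Taylor coefficients. The value of $\gamma_0$ follows from the first entry of $X(0)$.

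Now set $\kappa=0$, regard $F$ and $\bar F$ as independent, and drop from $\gamma$ and $|\gamma|^2$ all terms that contain $F$. The remaining series $z$ and $\rho$ satisfy $\delta z'=i(r-\rho)z$ and $\delta\rho'=\bar Fz$, so $\delta^2(\log z)''=-i\bar Fz$. This determines $z$ recursively, and substitution confirms that $z=e^{i\theta}(1-\varepsilon e^{i\theta})^{-2}$. Expanding gives Eq.~\eqref{harm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Assume $q<q_*$. We first construct the solution. Choose $\zeta_0=\sqrt{r+\kappa\chi}$. All estimates are uniform for $\chi$ in compact subsets of $(0,\infty)$. Set
\[
\zeta=\zeta_0-q(\Pi_0z-z_0).
\]
This makes the ensemble mean equal to the constant $(1-p)\zeta_0+pz_0$. The ansatz then solves Eq.~\eqref{sys} exactly when $\mathcal R:=\Omega(z-\zeta)'-f(z)+f(\zeta)$ vanishes. Since $\Pi_0z'=-\zeta'/q$ and $\zeta$ has period $2\pi/M$,
\[
\oint\mathcal R\cdot iz'\,\mathrm d\theta=\kappa\,[I(z)+I(\zeta)/q].
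\]
We therefore solve $\mathcal R=b\,iz'$, $I(z)+I(\zeta)/q=0$ and $\im z_1=0$, and again $b=0$ follows. The linearization at the limit \eqref{lim} differs from that in the Lemma only by the coupling at $n\in M\mathbb Z\setminus\{0\}$. It is invertible because $P(n^2\delta^2)>0$ there. This yields $(z,\Omega)$.

Let $\gamma$ be the cycle of the Lemma for
\[
F=-f(\zeta_0)=\kappa\sqrt r\,(\delta+i\chi)+O(\kappa^2).
\]
Then $|\varepsilon|$ is of exact order $\kappa$, and $\Pi_0\gamma-\gamma_0=O(\kappa^{M-1})$ in $H^1$. So $\gamma$ solves the equations above up to $O(\kappa^{M-1})$. Consequently
\begin{equation}\label{close}
z=\gamma+O(\kappa^{M-1}),\qquad \zeta=\zeta_0+O(\kappa^{M-1}),
\end{equation}
and the two frequencies agree to the same order. By Eq.~\eqref{harm},
\[
|\langle Z\rangle|=(1-p)\sqrt r\,\Big[1+\frac{\kappa\chi}{2r}\Big(1-\frac q{q_*}\Big)\Big]+O(\kappa^2).
\]
Every $h>0$ is thus attained by some $\chi>0$. A rotation through an angle $O(\kappa)$ makes $\langle Z\rangle$ real.

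We turn to stability, starting with perturbations that split the coherent group. By Eq.~\eqref{trdet}, $J(\zeta_0)$ has trace $-2\kappa(2r-1)+O(\kappa^2)$ and determinant $2r\chi\kappa+O(\kappa^2)$. The correction \eqref{close} is $O(\kappa^3)$. Over the period $T=2\pi/\Omega$ the monodromy matrix therefore has determinant less than $1$ and discriminant $-8r\chi\kappa T^2+O(\kappa^2)<0$. Its multipliers are complex conjugate and lie inside the unit circle.

The remaining perturbations form a space of real dimension $2M$. Let $\cM$ be their evolution over the time $T/M$, followed by the cyclic relabeling that restores the orbit. Then $\cM^M$ is the monodromy matrix. An eigenvalue $e^{2\pi im/M+\mu T/M}$ of $\cM$ corresponds to a perturbation
\[
\xi_j=e^{\mu t-2\pi imj/M}\,\phi(\Omega t+2\pi j/M).
\]
Conservation of the mean displaces the coherent group by $-qe^{\mu t}\Pi_m\phi(\Omega t)$, so the linearized equations read $\cT\phi=0$.

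In the limit, $m=0$ gives four eigenvalues with $\mu=\pm i\sqrt{x_\pm}$, which we call collective. For each $m\not\equiv\pm1$, block $0$ is uncoupled and has determinant $\mu^2$, which gives a double eigenvalue $e^{2\pi im/M}$. By Eq.~\eqref{roots} and $M\ge4$, these values are distinct. They number $4+2(M-2)=2M$, so the list is complete. For $q>q_*$ the polynomial $P$ has a negative root, and the limit of $\cM$ has an eigenvalue larger than $1$. This proves the instability statement.

It remains to follow the listed eigenvalues for $q<q_*$ and $\kappa>0$. Put $\cA=\cA_\gamma$ and $\cB=\cA_{\zeta_0}$. By Eq.~\eqref{close}, replacing $\cT$ by $\cA+q\cB\Pi_m$ changes it by $O(\kappa^{M-1})$ as a map from $H^1$ to $L^2$.

The collective eigenvalues are simple, and their left and right null vectors lie in the blocks $l=\pm1$. The part of $\cA$ linear in $F$ and $\bar F$ shifts $l$ by $\pm1$, so it does not contribute at first order. Up to $O(\kappa^2)$ we may thus use the $4\times4$ matrix with $\gamma=e^{i\theta}$. To this order, $\kappa$ enters its diagonal by replacing $\omega$ with $\omega-i\kappa$ in $\cA$ and with $\omega-i\kappa(2r-1)$ in $\cB$. The off-diagonal entries enter the determinant only through products $(1+i\kappa)(1-i\kappa)=1+\kappa^2$. The real shift $\zeta_0^2-r$ changes only $\re\omega$ at first order.

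With $x=\omega^2$, the derivative of $(x-\delta^2)^2\det(1+qXL_r)$ with respect to the argument of $L_r$ alone is $2q\omega[1-(1+q)(r^2-x)]$. The total derivative is $2\omega P'(x)$. Hence
\begin{equation}\label{coll}
\re\mu=-\kappa\Big[1+2\delta q\,\frac{1-(1+q)(r^2-x_\pm)}{P'(x_\pm)}\Big]+O(\kappa^2).
\end{equation}
Let $B=r^2-\delta^2=1+2\delta$. At $x_-$ both the numerator and the denominator are negative, so the bracket is positive. At $x_+$ put $Y=r^2-x_+\in(0,B)$. Since $P=(1+q)^2(x-x_-)(x-x_+)$,
\[
P'(x_+)\ge2(1+q)\sqrt{-P(\delta^2)}>4(1+q)\,\delta\sqrt{qB}.
\]
The bracket is therefore positive if $qY^2\le4B$, and for this $qY\le4$ suffices. For $\delta\le1$ we have $qY<B/2\le3/2$. For $\delta\ge1$, the equation $P(x_+)=0$ gives $4q\delta^2Y<(x_+-\delta^2)^2<B^2\le9\delta^2$. All four collective modes decay.

For the double eigenvalues, complex conjugation leaves only the cases $m=0$ and $2\le m\le M/2$. We use a Lyapunov-Schmidt reduction. Let $(\cdot|\cdot)$ be the normalized $L^2$ product and $v=(e^{i\theta},-e^{-i\theta})$. At $\kappa=F=\mu=0$, both $\cA$ and $\cT$ annihilate $v$ and are invertible on $v^\perp$. For a nearby operator $\cS$, let $E_\cS$ be the inverse of its compression to $v^\perp$, extended by zero on $v$, and define
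\[
\phi_\cS=v-E_\cS\cS v,\qquad \psi_\cS=v-E_\cS^*\cS^*v,\qquad d_\cS=(v|\cS\phi_\cS).
\]
Then $\cS$ has a kernel exactly when $d_\cS=0$. Write $\phi=\phi_\cA$, $\psi=\psi_\cA$ and $\cK=q\cB\Pi_m$. We have $\phi_{\cA+\cK}=\phi-E_{\cA+\cK}\cK\phi$. Applying $\cA+\cK$ and pairing with $\psi$ gives
\begin{equation}\label{LS}
d_\cT=d_\cA+\big(\Pi_m\psi\,\big|\,(\cK-\cK E_{\cA+\cK}\cK)\,\Pi_m\phi\big)+O(\kappa^{M-1}),
\end{equation}
uniformly for $\mu$ in a fixed small disk. All terms are analytic in $\mu$.

At $F=0$, block $0$ gives $d_\cA=\mu^2+2\kappa\mu$. Moreover $d_\cA$ is invariant under rotations of $F$. It vanishes at $\mu=0$, where $\phi=(\gamma',\bar\gamma')/(i\gamma_1)$. Hence
\begin{equation}\label{dA}
d_\cA=\mu^2+2\kappa\mu+O(\kappa^2|\mu|).
\end{equation}
The same rotational symmetry places the coefficients of $F^j\bar F^k$ in $\phi$ and $\psi$ in block $k-j$. For $2\le m\le M/2$ it follows that $\Pi_m\phi$ and $\Pi_m\psi$ are $O(\kappa^{m-1})$. Only the component $(+,m)$ reaches this order, together with $(-,-m)$ if $2m=M$.

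At $\kappa=\mu=0$ the operator $\cA$ is self-adjoint for every $F$, so $\psi=\phi$ there. By Eq.~\eqref{harm}, at $\mu=0$ the two leading components of both vectors are $m^2\varepsilon^{m-1}$ and $-m^2\bar\varepsilon^{m-1}$, up to relative errors $O(\kappa)$.

In the limit, the middle operator in Eq.~\eqref{LS} acts on harmonic $n$ as $qL_r(1+qXL_r)^{-1}$, evaluated at $w=n\delta$. Its first diagonal entry is $qK(w)$ and its second is $qK(-w)$, where
\[
K(w)=\frac{(r+w)(w-\delta)^2\,[(w+\delta)^2+qw^2]}{P(w^2)} .
\]
By Eq.~\eqref{roots}, $K(m\delta)>0$ for every $m\ge2$. Using $M-1\ge2m-1$ we obtain
\begin{equation}\label{slow}
d_\cT=\mu^2+2\kappa\mu+G_m+O(\kappa^2|\mu|+\kappa^{2m-1}),\qquad G_m=q\,m^4K(m\delta)\,|\varepsilon|^{2m-2}>0,
\end{equation}
with $G_m$ doubled if $2m=M$.

Every small zero of $d_\cT$ is $O(\kappa)$. For $m=2$, the ratio $\mu/\kappa$ approaches a root of a quadratic with positive coefficients. For $m\ge3$, either $\mu\sim-2\kappa$ or $\mu\sim-G_m/(2\kappa)$. In each case $\re\mu<0$.

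Finally let $m=0$. Then $\Pi_0\phi$ and $\Pi_0\psi$ are $O(\kappa)$, and $d_\cT(0)=0$ by time-translation invariance. So $d_\cT=\mu\,[\mu+2\kappa+O(\kappa^2)]$. The trivial multiplier is simple, and all other multipliers lie inside the unit circle.
\end{proof}

Equation~\eqref{slow} shows that every harmonic of the drifting group is repelled by the field it creates. For weakly coupled phase oscillators, conditions of this kind are known to stabilize a splay state \cite{AshSw}. This suggests that a drifting \emph{cluster} should break apart. We now prove this without assuming that the cluster is small or weakly coupled.

\begin{theorem}\label{t2}
There is a constant $r_1\in(1,3/2)$ with the following property. Let $N\ge12$ and $3/4\le a\le1-3/N$. For all but finitely many $r_0\in(1,r_1)$ there is a neighborhood of $(\kappa,r,\eta)=(0,r_0,a\sqrt{r_0})$ in which, for $\kappa>0$, every equilibrium and every periodic solution of Eq.~\eqref{sys} with at most two distinct oscillator values is linearly unstable.
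\end{theorem}

This covers synchrony, amplitude clusters, modulated amplitude clusters and states with one solitary oscillator. To combine the two theorems, fix $M\ge4$, take $N$ so large that Eq.~\eqref{thr} holds on an interval of $r$ inside $(1,r_1)$, and set $a=1-M/N$. For all but finitely many such $r$ and all large $c_2$, \emph{the chimera of Theorem~\ref{t1} is stable while all these states are unstable.}

\begin{proof}
Consider first an equilibrium whose two clusters both have at least two members. The function $f$ takes the same value on both. Since $f(Z)/Z$ is a nonvanishing function of $\rho$, the two values of $\rho$ differ, while those of $\Psi$ agree. The smaller $\rho$ thus lies below the larger critical point of the cubic $\Psi$. If it lies between the critical points, then $\det J<0$. Otherwise $\rho\le r/3+o(1)<1/2$, and $\operatorname{tr}J>0$. In both cases that cluster is unstable.

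For the other states, measure $Z$ in units of $\sqrt r$ and time in units of $1/r$, and write $a$ for the rescaled mean. Let $s\le1/2$ be the fraction of oscillators in the smaller cluster, $k=s(1-s)$ and $\ell=1-2s$. The clusters are at $Z_1=a+(1-s)u$ and $Z_0=a-su$, with $u=x+iy$. With $\rho_j=|Z_j|^2$, define
\[
\beta=\rho_0-\rho_1=-2ax-\ell|u|^2,\qquad \varrho=(1-s)\rho_1+s\rho_0,\qquad S=a^2-1+k|u|^2 .
\]
The two-cluster dynamics is planar:
\begin{equation}\label{planar}
\dot u=(\kappa+i)g-\kappa\frac\delta r u,\qquad g=(1-\varrho)u+a\beta=-\nabla\cH,\qquad 4k\cH=S^2+k\beta^2 .
\end{equation}
Since $\dot\cH=-\kappa\,(|g|^2-\frac\delta r\,g\cdot u)<0$ for large $|u|$, equilibria and periodic orbits are bounded uniformly in $\kappa$.

A nonreal zero of $g$ has $\rho_0=\rho_1=1$, and for $s>0$ there are at most two of these. On the real axis,
\begin{equation}\label{real}
g=x\,(1-3Z_*^2-x^2/4),\qquad \partial_xg=1-3\varrho,\qquad Z_*=\tfrac12(Z_0+Z_1)=a+\ell u/2 .
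\end{equation}
Here $3Z_*^2+x^2/4=Z_0^2+Z_0Z_1+Z_1^2$. So $g$ has finitely many zeros, and $|Z_1|\le2/\sqrt3$ at each of them.

For $s=1/N$ we have $Z_0=(Na-Z_1)/(N-1)$, and therefore
\begin{equation}\label{sol}
|Z_1|\le1.2\quad\Longrightarrow\quad 0.7\le|Z_0|\le1-\frac{0.8}{N-1}.
\end{equation}
At $\kappa=0$ the determinant of $J(Z_0)$ is $(1-\rho_0)(1-3\rho_0)$, which is then negative. Solitary equilibria are thus unstable for small $\kappa$. The same holds for synchrony, where $\rho_0=a^2$.

Now consider periodic orbits. The field \eqref{planar} has divergence $\kappa(2/r-4\varrho)$ and curl $2-4\varrho$. By Green's theorem, a periodic orbit $\Gamma$ with interior $D$ satisfies the balance condition familiar from Melnikov theory \cite{GH},
\begin{equation}\label{bal}
\frac1{|D|}\iint_D\varrho\,\mathrm dx\,\mathrm dy=\frac1{2r}.
\end{equation}
Its circulation then shows that it runs counterclockwise and that
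\begin{equation}\label{circ}
\oint_\Gamma|\dot u|\,|\mathrm du|=\frac{2\delta}r\,|D| .
\end{equation}
The same follows for a closed orbit at $\kappa=0$ that satisfies Eq.~\eqref{bal}. We call such an orbit a balanced oval. If the integral \eqref{circ} tends to zero along a bounded sequence of orbits, then every Hausdorff limit of these orbits is a connected set of zeros of the limiting $g$. Otherwise the orbits would cross a fixed flow box.

Let $\mathcal C$ be the union of the critical level sets of $\cH$. This algebraic set has area zero and finitely many complementary components. Call $r_0$ exceptional if, for some $s\in\mathbb N/N$, the number $1/(2r_0)$ equals the value of $\varrho$ at a zero of $g$, or its mean over a union of bounded components. There are finitely many exceptional values.

Take periodic orbits with $(\kappa,r,\eta)\to(0,r_0,a\sqrt{r_0})$ and fixed $s$. Suppose they approach $\mathcal C$. Along a subsequence their interiors converge in measure to a union of components. If this union is nonempty, Eq.~\eqref{bal} makes $r_0$ exceptional. If it is empty, Eq.~\eqref{circ} forces the orbits to shrink to a zero of $g$, and $r_0$ is again exceptional.

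For any other $r_0$, the orbits accumulate at a point of a regular closed level curve. A planar periodic orbit meets a transversal segment only once. So a subsequence converges, together with its period and its linearization, to a balanced oval. It suffices to show that on every balanced oval $\Gamma$ the splitting equation of a cluster with at least two members is hyperbolic. From here on $\kappa=0$.

We first establish two inequalities:
\begin{equation}\label{ab}
\beta>0,\qquad \alpha:=1-\tfrac12(\rho_0+\rho_1)=\ell\beta/2-S>0\qquad\text{on }\Gamma .
\end{equation}
As $\Gamma$ runs counterclockwise, $\cH$ decreases on crossing it outwards. We have $\partial_y\cH=(\varrho-1)y$, and $\varrho$ increases with $|y|$. From a point of $\Gamma$ with $\varrho\ge1$, the function $\cH$ would increase along a vertical ray to infinity, which is impossible. Hence $1-\varrho=\ell\beta-S>0$ on $\Gamma$. The tangent is then vertical only on the real axis. So $\Gamma$ meets the axis, is symmetric about it, and crosses it at two points $x_1<x_2$.

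At these points $g(x_1)<0<g(x_2)$. The cubic \eqref{real} thus has three real zeros, and the nonzero ones are negative because $3a^2>1$. They are ordered as $x_a<x_1<x_b<x_2<0$. It follows that $\cH>\cH(0)$ on $[x_1,x_2]$ and that $\varrho(x_b)<1/3$.

On the real axis $\alpha=1-Z_*^2-x^2/4$ is strictly concave. It is nonnegative at $x_a$ and at $0$, hence positive on $[x_1,x_2]$. If $\beta$ vanished in this interval, then $a^2-1<S=-\alpha<0$ would give $\cH<\cH(0)$. So $\beta=-2Z_*x$ has constant sign there. The sign is positive, since $\partial_xg(x_b)>0$ means $3\ell Z_*>-x_b/2$.

The map $u\mapsto(S,\beta)$ is injective on the upper half-plane. It sends the upper half of $\Gamma$ to an arc of the ellipse $S^2+k\beta^2=\text{const}$ inside the half-plane $S<\ell\beta$. Both ends of the arc lie in the sector $\alpha,\beta>0$ of that half-plane, so the whole arc does. This proves Eq.~\eqref{ab}.

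Next we fix $r_1$. Take any sequence of balanced ovals with $r\to1$, and let $(s,a)$ converge in $[0,1/2]\times[3/4,1]$. The ovals are bounded because $\varrho<1$. By Eq.~\eqref{circ}, any Hausdorff limit is a connected set of zeros of $g$. It is not a single point, since the mean of $\varrho$ tends to $1/2$ while $\varrho(x_b)<1/3$. So $g$ has infinitely many zeros, which forces $s\to0$ and $a\to1$, and the limit lies in the circle $|Z_1|=1$.

Hence there is an $r_1>1$, independent of $s$ and $a$, such that for $r<r_1$ the quantities $|\rho_1-1|$, $|g|$ and $|F|$ are below $1/10$ on every balanced oval. Here $F(t)=-\langle f\rangle$ is the common force. Since $\rho_1(x_b)<2/3$, the curve $Z_1(t)$ winds once around the origin.

Write a splitting perturbation of cluster $j$ as $\xi=Z_j(\xi_1+i\xi_2)$, and let $F/Z_j=F_1+iF_2$. Then
\begin{equation}\label{polar}
\dot\xi_1=-F_1\xi_1+F_2\xi_2,\qquad \dot\xi_2=-(2\rho_j+F_2)\xi_1-F_1\xi_2 .
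\end{equation}
The monodromy matrix has determinant $1$. For $j=1$ we have $2\rho_1+F_2>0$, so solutions cross the direction of $Z_1$ clockwise.

Compare them with the tangent $V=\dot u=i(\alpha u+\beta Z_*)$. It obeys $\dot V=[(1-s)J_1+sJ_0]V$, where $J_j\xi=i[(1-\rho_j)\xi-2(Z_j\cdot\xi)Z_j]$. Using $Z_*\cdot V=-\alpha ay$ and $u\cdot V=\beta ay$, we find
\begin{equation}
V\wedge(J_1V-\dot V)=s\,[\beta|V|^2-4(Z_*\cdot V)(u\cdot V)]=s\beta\,(|V|^2+4\alpha a^2y^2)>0 .
\end{equation}
So solutions cross the direction of $V$ counterclockwise. Both $V$ and $Z_1$ turn once per period. Over one period, the angle of $\xi$ relative to $Z_1$ therefore decreases if $\xi$ starts along $Z_1$ and increases if it starts along $V$. The change of angle is $\pi$-periodic in the initial angle and takes both signs. Thus the monodromy matrix has two real eigendirections and is not $\pm1$, which makes it hyperbolic. This settles $s\ge2/N$.

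For $s=1/N$ we use Eq.~\eqref{polar} with $j=0$. Here $F_2=\im(\dot Z_0/Z_0)-(1-\rho_0)$, and $|\dot Z_0/Z_0|<0.15/N$. Equation~\eqref{sol} gives $F_2<0<2\rho_0+F_2$. After the sign of $\xi_2$ is reversed, the monodromy matrix has positive entries, so it is hyperbolic as well.
\end{proof}

In Theorem~\ref{t1} the required $c_2$ may depend on $N$ and $M$. To pass to arbitrarily large ensembles at fixed parameters, we measure incoherence by the order parameters $R_n=M^{-1}\sum_{j\le M}e^{in\arg Z_j}$.

\begin{theorem}\label{t3}
Fix $r>1$, $n_0\in\mathbb N$ and $\epsilon>0$. For every sufficiently large $c_2$ and $\eta^2=r+1/c_2$, there is a $p_0>0$ such that the following holds whenever $1/p_0\le M\le p_0N$. There is a nonempty, open, forward invariant set in which $N-M$ oscillators synchronize exponentially near $\eta$, while the other $M$ circulate around the origin. For Lebesgue almost every initial condition in this set,
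\[
\limsup_{T\to\infty}\frac1T\int_0^T\sum_{n=1}^{n_0}|R_n|^2\,\mathrm dt\le\epsilon .
\]
\end{theorem}

By positivity of the Fej\'er kernel, a cluster containing a fraction $\varpi$ of the drifting group satisfies $(n_0+1)\varpi^2\le1+2\sum_{n=1}^{n_0}|R_n|^2$. Persistent clusters in this group can thus be made smaller than any prescribed fraction, uniformly in $N$. The proof compares order parameters with the growth of phase volume, an idea used for the Kuramoto model by Ha \& Ryoo \cite{HaRyoo}.

\begin{proof}
Take $\zeta_0=\eta$ and $F=-f(\eta)$, and fix a small $\kappa$. By Eq.~\eqref{trdet}, $\eta$ is a stable focus and $\gamma$ is a stable cycle of $\dot Z=f(Z)+F$. Near $\gamma$ choose smooth phase and amplitude coordinates with $\dot\theta=\Omega$ and $\dot\sigma=-\lambda\sigma$, $\lambda>0$. Let $Q(\theta)$ be the gradient of the phase on $\gamma$. Until the last paragraph, constants may depend on $\kappa$, but never on $M$ or $N$.

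Let $w_k$ be the deviations of the last $N-M$ oscillators from their own mean, measured in a norm in which $J(\eta)$ contracts. That mean equals $\eta-\frac qM\sum_{j\le M}(Z_j-\eta)$. In maximum norms the common force is therefore
\[
F+\frac pM\sum_{j\le M}G(Z_j)+O(p^2+\|w\|^2),\qquad G(Z)=f(\eta)-f(Z)+J(\eta)(Z-\eta).
\]
Also $\dot w_k=J(\eta)w_k+O(p\|w\|+\|w\|^2)$. For suitable $C_0$ and small $p$, the set $\{\|\sigma\|<C_0p,\ \|w\|<p\}$ is thus forward invariant, and $w\to0$ exponentially in it. In this set
\begin{equation}\label{phase}
\dot\theta_j=\Omega+\frac pM\sum_{k\le M}Q(\theta_j)\cdot G(\gamma(\theta_k))+O(p^2),
\end{equation}
and the remainder has a $\theta$-derivative of operator norm $O(p^2)$. The full Jacobian differs by $O(p)$ from that of the uncoupled system. Hence a cone $\|(\mathrm d\sigma,\mathrm dw)\|\le C_1p\|\mathrm d\theta\|$ is forward invariant.

Fix $\sigma(0)$ and $w(0)$, and let $\Delta_t$ be the Jacobian determinant of the torus map $\theta(0)\mapsto\theta(t)$. By the cone condition, the derivative of this map obeys the linearization of Eq.~\eqref{phase} up to a matrix of norm $O(p^2)$. The trace of that matrix is $O(Mp^2)$. So $\Delta_t>0$ and
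\[
\frac{\mathrm d}{\mathrm dt}\log\Delta_t=\frac pM\sum_{j,k}Q'(\theta_j)\cdot G(\gamma(\theta_k))+O(p+Mp^2).
\]
The map has degree one, so the mean of $\Delta_t$ over the torus is $1$. Markov's inequality and the Borel-Cantelli lemma, applied at integer times, give $\limsup t^{-1}\log\Delta_t\le0$ almost everywhere. By Fubini's theorem this holds for almost all initial conditions.

Since $\dot\theta_j=\Omega+O(p)$, in long time averages each summand may be replaced, at a cost $O(p)$, by its mean $\Lambda(\theta_k-\theta_j)$ over a common phase shift. With $\tilde R_n=M^{-1}\sum_je^{in\theta_j}$ we obtain
\begin{equation}\label{vol}
\limsup_{T\to\infty}\frac1T\int_0^T\sum_{n\in\mathbb Z}\Lambda_n|\tilde R_n|^2\,\mathrm dt\le C(\kappa)\,(p+1/M).
\end{equation}

It remains to compute the $\Lambda_n$. We have $\partial_\theta G(\gamma)=-[\Omega\partial_\theta-J(\eta)]\gamma'$. The functional $\xi\mapsto\frac1{2\pi}\oint Q\cdot\xi$ annihilates the range of $\Omega\partial_\theta-J(\gamma)$ and equals $1$ on $\gamma'$. It is therefore proportional to $(\psi|{-i\Sigma}\,\cdot)$, with $\psi$ taken at $\mu=0$. Integration by parts and Eq.~\eqref{dA} give
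\[
\Lambda(\varphi)=\frac{(\psi|\cB\,\phi(\cdot+\varphi))}{(\psi|{-i\Sigma}\phi)},\qquad (\psi|{-i\Sigma}\phi)=\partial_\mu d_\cA(0)=2\kappa+O(\kappa^2).
\]
The expansions used for Eq.~\eqref{slow} now yield $\Lambda_0=0$, $\Lambda_{-n}=\bar\Lambda_n$, and
\[
\Lambda_n=\frac{n^4(r+n\delta)\,|\varepsilon|^{2n-2}}{2\kappa}\,[1+O(\kappa)]\quad(1\le n\le n_0),\qquad \sum_{|n|>n_0}|\Lambda_n|=O(\kappa^{2n_0-1}).
\]
The last bound follows from the Cauchy-Schwarz inequality, because the harmonics $|n|>n_0$ of $\phi$ and $\psi$ are $O(\kappa^{n_0})$ in $H^1$. For $1\le n\le n_0$, $\re\Lambda_n$ is at least a positive multiple of $\kappa^{2n_0-3}$. Equation~\eqref{vol} thus bounds the time average of $\sum_{n=1}^{n_0}|\tilde R_n|^2$ by $O(\kappa^2)+C'(\kappa)(p+1/M)$. Finally, $|\arg Z_j-\theta_j|\le O(\kappa)+C''(\kappa)p$. Choosing first $\kappa$ and then $p_0$ small completes the proof.
\end{proof}

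In summary, the Stuart-Landau ensemble with nonlinear global coupling has provably stable chimera states. Their incoherent group can have any size $4\le M<N/3$, and Eq.~\eqref{thr} is the sharp stability threshold of this family at large $c_2$. On an open set of parameters they are attractors although synchrony and all stationary or periodic two-cluster states are unstable. The two groups are kept apart by the bistability of a single oscillator in the self-consistent field, the ingredient emphasized in Refs.~\cite{YPR,SK}. This bistability does not require a stable two-cluster state.

These results concern large $|c_2|$, and we give no numerical value for how large it must be. The chimeras of Theorem~\ref{t1} are periodic in the rotating frame. Theorem~\ref{t2} does not exclude stable time-dependent states with three or more clusters, and Theorem~\ref{t3} needs a small, though $N$-independent, incoherent fraction. The chaotic chimeras observed at $|c_2|\approx0.6$ may well arise from clusters as described in Refs.~\cite{SK,HTK}, and a proof of their stability remains open.

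\end{document}
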